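# A sharp criterion for rate-induced tipping in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wieczorek, Xie and Ashwin proved that forward threshold instability of a moving sink causes rate-induced tipping for some reparametrisation of the input. Their condition is not necessary. Their theorem requires equilibrium edge states and exponentially decaying inputs, and it does not show that the tipping is non-degenerate. We replace their condition by a weaker condition on the frozen flows, called staircase instability. It is sufficient for arbitrary attractors, edge states and decay rates. It is also necessary on an open dense set of dissipative systems. We prove a converse to the Kiers–Jones criterion for absence of tipping, and a variational formula for the critical speed. We also show that transversal threshold instability gives a transversal critical rate.

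## 1. Previous results

Consider $\dot x=f(x,\Lambda(rt))$, where $x\in\mathbb R^n$ and $\Lambda$ has limits at $\pm\infty$. We ask whether the system can be made to tip by traversing the path $\Lambda$ with suitable timing. The best general results known to me are these.

- For $n=1$, Ashwin, Perryman and Wieczorek [APW, Theorem 3.2] showed that forward basin stability excludes tipping. They also gave sufficient conditions for tipping.
- Kiers and Jones [KJ] extended the sufficient conditions to all $n$. They gave a numerical planar example that tips despite forward basin stability. They also proved that *forward inflowing stability*, the existence of suitable nested trapping regions, excludes tipping.
- Wieczorek, Xie and Ashwin [WXA, Theorem 7.3] proved that *forward threshold instability* gives rate-induced tipping (R-tipping), possibly reversible, for some reparametrisation of $\Lambda$. The base state and edge state must be hyperbolic equilibria, and $\Lambda'$ must decay exponentially. In the remark after that theorem they note that the condition is not necessary. They also state the expectation that it typically gives a transversal, non-degenerate critical rate.
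- Zhang [Z] found the least peak speed that causes tipping for scalar equations $\dot x=f(x+\lambda(t))$.

Periodic base states are studied in [AA], and fractal edge states are studied numerically and heuristically in [WZA]. Non-degeneracy is checked by computation for a particular model in [BFHJW]. I know of no earlier necessary and sufficient criterion in terms of the frozen flows for general systems with $n\ge2$.

## 2. Setting and new results

Identify the time axis of $\Lambda$ with $(0,1)$ by an increasing diffeomorphism, and write $F(x,s)$ for the resulting vector field. We assume only that $F$ and $D_xF$ are continuous on $\mathbb R^n\times[0,1]$. No decay rate is imposed on $\Lambda$. We call $s$ the *level*, and write $\phi_s^t$ for the flow of $F_s=F(\cdot,s)$. The symbol $\nabla$ denotes the gradient in $x$.

A *domain* is a compact $n$-dimensional submanifold of $\mathbb R^n$ with smooth boundary, not necessarily connected. It is *trapping* for a field that points strictly inward on its boundary. An *attractor* is the maximal invariant set of a trapping domain. Fix trapping domains $U^-$ for $F_0$ and $U^+$ for $F_1$, with attractors $A^-$ and $A^+$. Let $B^+$ be the basin of $A^+$.

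A *schedule* is a smooth increasing diffeomorphism $\sigma:\mathbb R\to(0,1)$, that is, a reparametrisation of the input. On the time scale of the input the equation is
$$\dot x=r^{-1}F(x,\sigma(t)).\tag{1}$$
Since $\sigma(r\,\cdot)$ is again a schedule, we take $r=1$ unless a rate is mentioned. A solution is *from $A^-$* if it tends to $A^-$ as $t\to-\infty$. We say that $F$ **tips** if, for some schedule, some solution from $A^-$ does not tend to $A^+$ as $t\to\infty$.

A *moving sink* is a continuous branch $e(s)$, $0\le s\le1$, of hyperbolic sinks with $A^-=\{e(0)\}$ and $A^+=\{e(1)\}$. Whenever $A^-$ is a hyperbolic sink, (1) has a unique solution $x^{[r]}$ from it. For a moving sink small rates track, so tipping is rate-induced. Lemma 1 compares our definition with that of [WXA].

### Staircase instability

A *staircase* with $k$ steps starts at a point $\xi\in A^-$ and ends at
$$\phi_{s_k}^{t_k}\circ\dots\circ\phi_{s_1}^{t_1}(\xi),\qquad 0\le s_1\le\dots\le s_k\le1,\quad t_i\ge0 .$$
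If $\xi,s_i,t_i$ depend continuously on a point of a compact metric space $Q$, the endpoint defines a *staircase map* $\Gamma:Q\to\mathbb R^n$.

A map *meets a set $Z$ stably* if every continuous map sufficiently close to it in the uniform norm takes a value in $Z$. Examples are a point in the interior of $Z$, and an arc crossing a hypersurface contained in $Z$.

**Definition.** $F$ is **staircase unstable** if some staircase map stably meets a compact set $Z\subset\mathbb R^n\setminus B^+$ that is forward invariant under $\phi_1$.

We recall two notions from [WXA]. By a *saddle* we mean a hyperbolic equilibrium with exactly one unstable direction.

*Forward threshold instability.* Suppose that there is a moving sink $e$ and a continuous branch of saddles $\eta(s)$, $b_0\le s\le1$, and that
$$e(a)\in W^s(\eta(b)),\qquad 0<a<b<1,\quad b_0<b.\tag{2}$$
Near $(e(a),b)$, the threshold is obtained by pulling back the local stable manifolds of the $\eta(s)$ for a fixed time. Write it as $\{\Theta(x,s)=0\}$, with $\Theta$ and $\nabla\Theta\ne0$ continuous. Put $\Delta(s_1,s_2)=\Theta(e(s_1),s_2)$. The hypothesis of [WXA, Theorem 7.3(b)] is that $\Delta$ takes both signs in every neighbourhood of $(a,b)$.

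*Non-degenerate R-tipping.* Let $A^-$ be a hyperbolic sink and let $\eta^+\notin A^+$ be a saddle of $F_1$. A schedule has a *crossing* at $\eta^+$ with critical rate $r_c$ if $x^{[r_c]}\to\eta^+$ and, for $r$ near $r_c$, the solution $x^{[r]}$ leaves $\eta^+$ along one branch of $W^u(\eta^+)$ when $r<r_c$ and along the other when $r>r_c$. Non-degenerate R-tipping at $\eta^+$ is a crossing for which both branches tend to attractors not containing $\eta^+$; see [WXA, Definition 5.5 and Proposition 7.4].

**Theorem A (criterion for tipping).**

1. If $F$ is staircase unstable with set $Z$, then $F$ tips. More precisely, there are a schedule, a solution $x$ from $A^-$ and a point $p\in Z$ with $|x(t)-\phi_1^tp|\to0$.
2. Let $A^-$ be a hyperbolic sink and let $A$ be any attractor of $F_1$. Some schedule gives $x^{[1]}\to A$ if and only if some staircase ends in the basin of $A$.
3. Let $A^-$ be a hyperbolic sink. If some schedule has a crossing, then $F$ is staircase unstable.
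4. Forward threshold instability implies staircase instability, with $Z\subset W^s(\eta(1))$.

Parts 1 and 4, with Lemma 1(a), contain [WXA, Theorem 7.3(b)], from which part (a) of that theorem is deduced there. Proposition 6 extends part 4 to non-equilibrium edge states.

### Necessity and the critical speed

Fix a domain $D$ containing $U^\pm$ in its interior. Let $\mathcal X$ be the set of $F$ such that $D$ is trapping for every $F_s$, $U^-$ is trapping for $F_0$, and $U^+$ is trapping for $F_1$. It is an open subset of the Banach space $C([0,1],C^1(D,\mathbb R^n))$, whose norm is unchanged by reparametrising the path. Put $Z(F)=D\setminus B^+$. This set is compact and forward invariant.

A *barrier* for $F$ is a smooth function $V$ on $D\times[0,1]$ such that

- $V=0$ on $A^-\times\{0\}$;
- $V=1$ on $Z(F)\times\{1\}$ and on $\partial D\times[0,1]$;
- $\nabla V\cdot F\le-\kappa|\nabla V|$ for some $\kappa>0$.

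**Theorem B (sharpness).** For $F\in\mathcal X$ the following are equivalent.

- (i) There is $\varepsilon>0$ such that $F(x,s)+g(s)$ does not tip for any $g\in C_c^\infty((0,1),\mathbb R^n)$ with $\sup|g|<\varepsilon$.
- (ii) No system in some neighbourhood of $F$ tips.
- (iii) $F$ has a barrier with $\partial_sV\le0$.
- (iv) There are levels $0=s_0<\dots<s_m=1$ and domains $K_1\subset\dots\subset K_m\subset B^+\cap\operatorname{int}D$, with $A^-\subset\operatorname{int}K_1$, such that $K_j$ is trapping for $F_s$ whenever $s_{j-1}\le s\le s_j$.

If these conditions fail, $F$ lies in the closure of an open set of staircase unstable systems. Consequently, on an open dense subset of $\mathcal X$,
$$F\text{ tips}\iff F\text{ is staircase unstable}\iff\text{(iv) fails}.$$

For a moving sink, (iv) is a finite form of forward inflowing stability, so (i)⇒(iv) is a converse to the theorem of Kiers and Jones. The perturbation in (i) cannot be omitted: [KJ] gives a borderline scalar example that is forward basin stable but not forward inflowing stable.

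Let $c_*(F)$ be the infimum of $\sup\sigma'$ over the schedules that cause tipping. Put
$$\beta(F)=\sup_{V\text{ barrier}}\ \inf_{\{\partial_sV>0\}}\frac{-\nabla V\cdot F}{\partial_sV}.$$
Here $\inf\emptyset=\infty$ and $\sup\emptyset=0$.

**Theorem C (critical speed).** For every $F\in\mathcal X$ we have $c_*(F)\ge\beta(F)=\liminf_{G\to F}c_*(G)$. For $F$ in a residual subset of $\mathcal X$ we have $c_*(F)=\beta(F)$.

### Non-degeneracy and the number of steps

If $F$ is $C^1$ on $\mathbb R^n\times(0,1)$, then $e$ is $C^1$ on $(0,1)$, and the stable manifold theorem lets us take $\Theta$ to be $C^1$. The next theorem confirms the expectation in [WXA] under an explicit first-order condition.

**Theorem D (non-degeneracy).** Suppose that $F$ is $C^1$ on $\mathbb R^n\times(0,1)$, that (2) holds, and that $d\Delta(a,b)\ne0$. Then some schedule has a crossing at $\eta(1)$ in which $x^{[r]}$ passes through the R-tipping threshold transversally in $r$. If both branches of $W^u(\eta(1))$ tend to attractors not containing $\eta(1)$, this R-tipping is non-degenerate.

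The R-tipping threshold here is the nonautonomous stable manifold of $\eta(1)$.

**Theorem E (no bounded number of steps suffices).** For every $k\ge0$ there is a nonempty open set of planar systems with a moving sink such that:

- each system tips to another attractor;
- every staircase with at most $k$ steps, started anywhere on the moving sink, ends in the basin of $e(s)$ for every $s$.

In particular, the sufficient conditions of [KJ] and [WXA] miss an open set of tipping systems that Theorem A detects.

**Credit for methods.** Alternating slow and fast changes of the input comes from [APW, KJ, WXA]. Lemma 2 is a wave-operator construction in the sense of Nelson [N], and Lemma 5 is Ważewski's argument. Barriers are built from perturbed reachable sets in the converse safety theorems [R, Liu, MG]. We must additionally turn a perturbed trajectory into robust tipping of nearby systems. Theorem E uses the familiar destabilisation of stable linear systems by switching [Lib].

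## 3. Preliminaries

We use three standard facts.

**(P1)** Suppose $F=0$ for large $|x|$. On bounded time intervals and for bounded $\rho$, the solution of $\dot x=\rho F(x,u(t))$ and its derivatives in $(x(0),\rho)$ depend uniformly continuously on $(x(0),\rho)$ and on $u\in L^1$ with values in $[0,1]$. This follows from Gronwall's inequality and the bound $\|F_s-F_{s'}\|_{C^1}\le\varepsilon+C_\varepsilon|s-s'|$. By a cutoff, it applies near any compact family of solution segments of a general $F$.

**(P2)** The $\omega$-limit set of a forward bounded solution of (1) is invariant under $\phi_1$ [M]. If it meets the basin of an attractor $A$, the solution tends to $A$. Indeed, at arbitrarily late times the solution then lies in a trapping domain of $A$, and that domain is trapping for all $s$ near $1$.

**(P3)** Let $A^-=\{e^-\}$ be a hyperbolic sink. In a suitable inner product, $\langle D_xFv,v\rangle\le-\mu|v|^2$ near $(e^-,0)$, with $\mu>0$. Each small ball about $e^-$ is trapping for all sufficiently small $s$. By contraction, $x^{[r]}$ exists and is unique. It is the limit, locally uniformly in $(t,r)$, of the solutions starting from $e^-$ at time $-j$. Replacing $\sigma$ by step functions and using (P1), we see that $r\mapsto x^{[r]}(t)$ is a uniform limit of staircase maps on any compact interval of rates where it is defined.

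**Lemma 1.** Suppose there is a moving sink.

- (a) For every schedule, $x^{[r]}\to e(1)$ for all small $r$.
- (b) A staircase map started at $e(s_0(q))$, where $s_0\le s_1$ is continuous, is a uniform limit of staircase maps started at $e(0)$. It may therefore be used to verify staircase instability.
- (c) Fix a schedule for which every $x^{[r]}$ is bounded. Then $x^{[r]}\not\to e(1)$ for some $r$ if and only if there is R-tipping in the sense of [WXA, Definition 5.1]. The latter means that $x^{[r]}$ tends, for one rate but not for another, to a compact invariant set that is not an attractor.

*Proof.* By compactness there are $C,\delta_0>0$ and an integer $T$ such that, for $|x-e(s)|\le\delta_0$,
$$|\phi_s^tx-e(s)|\le C|x-e(s)|\quad(0\le t\le T),\qquad |\phi_s^Tx-e(s)|\le\tfrac12|x-e(s)|.$$
Fix $\delta\le\delta_0$. Let $u$ be nondecreasing with $\sup_t(u(t+1)-u(t))$ sufficiently small, and let $\dot x=F(x,u(t))$. Suppose $|x-e(u)|\le\delta$ at the start of an interval of length $T$. By (P1) the same bound holds at its end, and $|x-e(u)|\le(C+1)\delta$ in between. This estimate can be iterated.

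Taking $u=\sigma(r\,\cdot)$ and using (P2) gives (a). Taking steps of duration $1$ at the levels $js_0/m$, $1\le j\le m$, and letting $m\to\infty$ gives (b).

For (c), convergence to a given attractor is an open condition on $r$, by (P2) and (P3). So if some rate fails to track, there is a least such rate $r_1>0$. Its limit set is disjoint from $B^+$. It is not an attractor, because slightly smaller rates track. Conversely, if all rates track, they all have the same limit. ∎

## 4. From staircases to smooth inputs

Write $\rho=1/r$, $J=[1/2,2]$ and $X=\mathbb R^n\times J$. Regard (1) as a system on $X$ with $\dot\rho=0$. In Lemma 2 and Proposition 3, assume that $F=0$ for large $|x|$.

Let $\Phi^t(x,\rho)=(\phi_1^{\rho t}x,\rho)$, and let $\Psi^{t,t'}$ be the solution map of (1) from time $t'$ to time $t$.

**Lemma 2.** For every $\varepsilon>0$ there are $\delta_0,\delta_1,\ldots>0$ with the following property. If $\sigma\ge1-\delta_j$ on $[j,j+1]$ for all $j\ge0$, there is a $C^1$ map $W:X\to X$ preserving $\rho$ such that
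$$\|W-\mathrm{id}\|_{C^1}\le\varepsilon,\qquad \sup_X|\Psi^{t,0}-\Phi^t\circ W|\le\varepsilon2^{-\lfloor t\rfloor}\quad(t\ge0).$$

*Proof.* Let $M\ge1$ bound the Lipschitz constants of all solution maps over times at most $1$, for all inputs. Put $W_t=\Phi^{-t}\circ\Psi^{t,0}$. For $j\le t\le j+1$,
$$W_t-W_j=\big(\Phi^{-t}\circ\Psi^{t,j}-\Phi^{-t}\circ\Phi^{t-j}\big)\circ\Psi^{j,0}.$$
As $\delta_j\to0$, the maps $\Psi^{t,j}$ tend to $\Phi^{t-j}$ uniformly in $C^1$. The derivative of $\Phi^{-t}$ is bounded and uniformly continuous for these $t$, and $\|D\Psi^{j,0}\|\le M^j$. So we can choose $\delta_j$, independently of $\sigma$, such that
$$\|W_t-W_j\|_{C^1}\le\varepsilon_j:=\tfrac13\varepsilon2^{-j}M^{-j-1}.$$
Then $W_t$ converges in $C^1$ to a map $W$, and $\|W_t-W\|_{C^1}\le3\varepsilon_j$ on $[j,j+1]$. Taking $t=0$ gives the first estimate. Applying $\Phi^t$, whose Lipschitz constant is at most $M^{j+1}$, gives the second. ∎

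A *ramp* is a nondecreasing function $u:[0,T]\to[0,1]$. Let $E(u,\xi,\rho)$ be the value at time $T$ of the solution of $\dot x=\rho F(x,u(t))$ with $x(0)=\xi$.

**Proposition 3.** Given $T,\varepsilon>0$, one can assign a schedule $\sigma_u$ to each ramp $u$. To each $(u,\xi,\rho)$ one can assign a solution $x$ of (1) with schedule $\sigma_u$, and a point $\tilde E(u,\xi,\rho)$, so that the following hold.

- (a) $\tilde E$ is continuous, with the $L^1$ topology on ramps. For each $u$ it is $\varepsilon$-close to $E$ in $C^1(X)$.
- (b) On $[0,T]$, $x$ is within $\varepsilon$ of the ramp solution. The differences $x(t)-\phi_0^{\rho t}\xi$ for $t\le0$, and $x(t)-\phi_1^{\rho(t-T)}\tilde E$ for $t\ge T$, have norm at most $\varepsilon$. They tend to zero uniformly as $|t|\to\infty$.
- (c) If $u$ is $c$-Lipschitz with $u(0)=0$ and $u(T)=1$, then $\sup\sigma_u'\le c+\varepsilon$.

*Proof.* Fix a small $\varepsilon'>0$. Choose a schedule $\zeta$ with bounded derivative whose tails converge so fast that Lemma 2, with $\varepsilon'$, applies after time $T+1$, and its time reversal applies before time $-1$. Extend $u$ by $0$ on the left and by $1$ on the right. For $0<\delta<1$ let $m_\delta$ be a smooth probability density supported in $[-\delta,\delta]$, and put
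$$\sigma_u=(1-\delta)\,u*m_\delta+\delta\zeta .$$
This is a schedule, and (c) holds for small $\delta$.

The tails of $\sigma_u$ do not depend on $u$. They satisfy $\sigma_u\ge\zeta$ for $t\ge T+1$ and $\sigma_u\le\zeta$ for $t\le-1$. Lemma 2 therefore gives maps $W^+$ and $W^-$ for the two tails. Their $x$-components $W^\pm_\rho$ are diffeomorphisms of $\mathbb R^n$, being uniformly $C^1$-close to the identity. Define $x$ and $\tilde E$ by
$$W^-_\rho(x(-1))=\phi_0^{-\rho}\xi,\qquad \tilde E=\phi_1^{-\rho}\big(W^+_\rho(x(T+1))\big).$$
Uniformly in $u$, we have $\|\sigma_u-u\|_{L^1[-1,T+1]}\le(T+3)\delta$. So (a) and (b) follow from (P1) and Lemma 2 when $\varepsilon'$ and $\delta$ are small. ∎

We may take $\zeta'$ to decay faster than every exponential. With the compactification of [WXA], exponentially asymptotically constant inputs then remain so.

**Corollary 4.** Let $F$ be general, and let $Z$ be compact and forward invariant under $\phi_1$. Let $(u_q,\xi(q))_{q\in Q}$ be a continuous compact family of ramps and points of $A^-$. Suppose that $q\mapsto E(u_q,\xi(q),1)$ is defined on $Q$ and meets $Z$ stably. Then there are a schedule, a solution $x$ from $A^-$, and $p\in Z$ with $|x(t)-\phi_1^tp|\to0$.

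If the ramps run from $0$ to $1$ with a common Lipschitz constant less than $c$, the schedule can be chosen with $\sup\sigma'<c$.

*Proof.* Multiply $F$ by a cutoff equal to $1$ on the $1$-neighbourhood of $A^-$, of $Z$ and of all the ramp solutions. For small $\varepsilon$, Proposition 3(a) gives $q$ with $p=\tilde E(u_q,\xi(q),1)\in Z$. By (b), the corresponding solution stays where the cutoff equals $1$, so it solves the original equation. Translate time by $T$. The last claim follows from (c). ∎

The corollary also applies when the durations $T(q)$ vary continuously. Prepend an interval of length $T-T(q)$ at level $0$, and replace $\xi(q)$ by $\phi_0^{T(q)-T}\xi(q)\in A^-$.

**Proof of Theorem A(1) and A(2).** Staircases are ramps, so part 1 follows from Corollary 4.

For part 2, suppose that a staircase ends in the basin of $A$. Take a small closed ball about its endpoint, and let $Z$ be the union of $A$ and the forward orbit of this ball. Corollary 4, with $Q$ a point, gives a solution tending to $A$. Conversely, if $x^{[1]}\to A$, then $x^{[1]}(t)$ lies in the open basin of $A$ for some $t$. By (P3), so does a staircase endpoint. ∎

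## 5. Thresholds with arbitrary edge states

Let $I\subset[0,1]$ be a compact interval, possibly a point. A *gate* over $I$ is a pair of real functions $y,z$ on an open set $O\subset\mathbb R^n\times I$, continuous together with their $x$-gradients, such that $N=\{|y|\le2,\ z\le2\}$ is compact and
$$y\,\nabla y\cdot F>0\ \text{ on }N\cap\{|y|\ge1\},\qquad \nabla z\cdot F<0\ \text{ on }N\cap\{z\ge1\}.$$
Write $N_s$ for the slice at level $s$. Points move by the frozen flow $(x,s)\mapsto(\phi_s^tx,s)$. They can leave $N$ only through the faces $y=\pm2$.

A path in $N$ *splits* if the orbits of its endpoints leave through opposite faces. It *spans* if it lies in $\{z\le1\}$ and joins the two faces.

**Lemma 5.**

- (a) A splitting path contains a point whose forward orbit stays in $N$.
- (b) Let $\gamma$ split, and let $T(q)$ be continuous with $\min T$ sufficiently large. On some subinterval, the orbit of each $\gamma(q)$ stays in $N$ until time $T(q)$, and the points reached form a spanning path.
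- (c) There is $h>0$ such that every path in $\mathbb R^n\times I$ within uniform distance $h$ of a spanning path has a splitting subpath.

*Proof.* Let $\tau(q)\in[0,\infty]$ be the first time at which the orbit of $\gamma(q)$ has $|y|=2$. Orbits cross the faces transversally. Hence $\tau$ is continuous, and the exit face is locally constant where $\tau<\infty$. Connectedness gives (a).

For (b), let $Q^\pm$ be the set of $q$ with $\tau(q)\le T(q)$ and exit face $y=\pm2$. For large $T$ these sets are closed, disjoint and nonempty. Choose an interval with one endpoint in each and with interior disjoint from both. On it $\tau\ge T$, with equality at the endpoints. Also, $z\le1$ along every orbit that has stayed in $N$ for a fixed sufficiently long time. This proves (b).

For (c), choose $h$ so that moving a point of $N$ by at most $h$ keeps it in $O$ and changes $y$ and $z$ by less than $1$. The perturbed path has a subpath in $N$ from $y=-1$ to $y=1$. This subpath splits. ∎

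Let $Z_N$ be the set of points whose forward $\phi_1$-orbit stays in $N_1$. It is compact and forward invariant. By (a) and (c), every spanning path at level $1$ meets $Z_N$ stably. If $N_1\cap A^+=\emptyset$, then $Z_N\cap B^+=\emptyset$.

**Proposition 6.** Suppose there is a gate over $[b_0,1]$ with $N_1\cap A^+=\emptyset$. Suppose that a path $(\Gamma(q),s(q))$ splits, where $\Gamma$ is a staircase map with all levels at most $s(q)$. If there is a moving sink, $\Gamma$ may start on it.

Then $F$ is staircase unstable with $Z=Z_N$. In particular, for some schedule a solution from $A^-$ tends to the maximal invariant set in $N_1$.

*Proof.* By Lemma 5(b), one further step at level $s(q)$ produces a spanning path on a subinterval. Raise the level to $\min(s(q)+h,1)$. By Lemma 5(c), a subpath splits. After finitely many repetitions the level is $1$. One last step gives a staircase map that spans at level $1$. Now use Lemma 1(b) if needed, and Theorem A(1). ∎

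Nothing is assumed about the invariant set inside the gate. It may be periodic, chaotic or non-hyperbolic, and it may bifurcate as $s$ varies.

**The gate of a saddle.** Let $\eta(s)$ be a continuous branch of saddles with linearisations $L_s$. Let $\mu_s>0$ be the unstable eigenvalue, $\ell_s$ a continuous unit left eigenvector for it, and $P_s$ the stable spectral projection. Put
$$\mathcal Q_s(v)=\int_0^\infty|e^{tL_s}P_sv|^2dt,\qquad y=\frac{\ell_s\cdot(x-\eta(s))}{\delta},\qquad z=\frac{\mathcal Q_s(x-\eta(s))}{\delta^2}.$$
As $\delta\to0$ we have, uniformly on $N$,
$$\dot y=\mu_sy+o(1),\qquad \dot z=-|P_s(x-\eta(s))|^2/\delta^2+o(1).$$
So this is a gate for small $\delta$. The stable manifold theorem and the usual cone estimates [KH, §6.2] give the following for small $\delta$.

- **(S1)** The points that never leave $N_s$ form the local stable manifold. It is a $C^1$ graph over the stable subspace, with slope tending to zero with $\delta$, uniformly in $s$. Points on its two sides leave through opposite faces.
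- **(S2)** Along orbit segments in $N_s$, the linearised flow preserves the cone $C_s=\{v:\mathcal Q_s(v)\le(\ell_s\cdot v)^2\}$ and expands its vectors exponentially.
- **(S3)** A vector transversal to $W^s(\eta(s))$ is eventually carried into the interior of $C_s$.

**Proof of Theorem A(4).** Take the gate of the branch $\eta$, so small that $e(1)\notin N_1$. Choose $T$ so that $\phi_b^te(a)\in\operatorname{int}N_b$ for all $t\ge T$. Take two pairs very near $(a,b)$ at which $\Delta$ has opposite signs, and join them by a segment $(s_1(q),s_2(q))$. The path
$$q\mapsto\big(\phi_{s_2(q)}^Te(s_1(q)),\,s_2(q)\big)$$
lies in $N$, and it splits by (S1). Apply Proposition 6. ∎

**Proof of Theorem A(3).** Take a small gate of $\eta^+$ over $\{1\}$, disjoint from $A^+$. Its strict inequalities also hold for $F_s$ with $s$ near $1$. Choose $t_0$ so that, for all $t\ge t_0$, they hold for $F_{\sigma(t)}$ and $x^{[r_c]}(t)\in\operatorname{int}N_1$.

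On a short interval about $r_c$, the path $r\mapsto x^{[r]}(t_0)$ lies in $N_1$. The solutions through its endpoints leave through opposite faces. The proof of Lemma 5(b) uses only the gate inequalities and continuous dependence, so it applies to these solutions. Hence, for large $T$, the path $r\mapsto x^{[r]}(T)$ spans on a subinterval. It therefore meets $Z_N$ stably. By (P3), so does a staircase map. ∎

## 6. Proofs of Theorems B and C

Extend $F\in\mathcal X$ to $\mathbb R^n\times[0,1]$ with compact support. Solutions from $A^-$ stay in $D$, so the choice of extension does not matter. Continuity of finite-time flows gives the following fact.

**(P4)** For $G$ sufficiently near $F$, the attractor $A^-(G)$ lies in any prescribed neighbourhood of $A^-(F)$, and $B^+(G)$ contains any prescribed compact subset of $D\cap B^+(F)$.

We call $\sup\sigma'$ the *speed* of a schedule.

**Proposition 7.** Let $F\in\mathcal X$ and $0<c\le\infty$. Exactly one of the following holds.

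- **(Safe)** There are a barrier $V$ and $\kappa>0$ with
$$\nabla V\cdot F+v\,\partial_sV\le-\kappa|\nabla V|\quad\text{for all finite }v\in[0,c].\tag{3}$$
- **(Tip)** There are arbitrarily small $g\in C_c^\infty((0,1),\mathbb R^n)$ such that $F+g$ tips at speed less than $c$. Moreover, $F$ is in the closure of an open set of systems that are staircase unstable and tip at speed less than $c$.

In case (Safe), no system near $F$ tips at speed at most $c$.

*Proof.* Assume (Safe). Let $G$ be near $F$, with $|G-F|\le\kappa$, and let $x$ be a solution from $A^-(G)$ for a schedule of speed at most $c$. By (3), $V(x(t),\sigma(t))$ is nonincreasing. By (P4), it is less than $1/2$ in the distant past. So the limit set of $x$ lies in $\{V(\cdot,1)\le1/2\}$, which is contained in $B^+(G)$ by (P4). By (P2), $x\to A^+(G)$. This proves the last assertion and excludes (Tip). It remains to show that one alternative holds.

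**Step 1: perturbed paths.** An *$\varepsilon$-path* is a piecewise $C^1$ curve $(x(t),u(t))$ in $\mathbb R^n\times[0,1]$, defined on a nontrivial compact interval, such that
$$0<\dot u<c,\qquad|\dot x-F(x,u)|<\varepsilon.$$
We require these inequalities also for one-sided derivatives. Let $R_\varepsilon$ be the set of endpoints, with level less than $1$, of $\varepsilon$-paths starting in $A^-\times\{0\}$. It is open because the inequalities are strict. For small $\varepsilon$ it lies in $D'\times(0,1)$, where $D'\subset\operatorname{int}D$ is a slightly smaller trapping domain. We consider only such $\varepsilon$.

There is $\delta_0=\delta_0(\varepsilon,c)>0$ with the following *bridging property*. Let $i\in\{0,1\}$, $p\in D$ and $T\ge1$. Let $x'$ and $x''$ be within $\delta_0$ of $p$ and $\phi_i^Tp$ respectively. Let $s'<s''$ be levels within $\delta_0$ of $i$. Then an $\varepsilon$-path joins $(x',s')$ to $(x'',s'')$. To see this, take $u$ affine and
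$$x(t)=\phi_i^tp+(1-t/T)(x'-p)+(t/T)(x''-\phi_i^Tp),$$
and use uniform continuity of $F$. Since $A^-$ is invariant, it follows that
$$R_\varepsilon\supset\{x:\operatorname{dist}(x,A^-)<\delta_0\}\times(0,\delta_0).\tag{4}$$

**Step 2: constructing a barrier.** Suppose that $\overline{R_\varepsilon}$ misses $Z(F)\times\{1\}$ for some $\varepsilon$. Let $m(y,h)$ be a smooth probability density supported in $\{|y|<\delta,\ 0<h<\delta\}$. Put
$$V(x,s)=1-\int\mathbf 1_{R_\varepsilon}\big(x+y,(1-\delta)s+h\big)\,m(y,h)\,dy\,dh .$$
This function is smooth. For small $\delta$ it has the boundary values of a barrier, by (4), the inclusion $R_\varepsilon\subset D'\times(0,1)$, and our supposition.

Take $\delta$ so small that the shift $(x,s)\mapsto(x+y,(1-\delta)s+h)$ changes $F$ by less than $\varepsilon/4$. Fix $(x,s)$ with $s<1$, a finite $v\in(0,c]$, and a vector $w$ with $|w|\le\varepsilon/2$. For a short time, every such shift of the segment
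$$t\mapsto\big(x+t(F(x,s)+w),\ s+tv\big)$$
is an $\varepsilon$-path. A shifted segment that starts in $R_\varepsilon$ therefore remains there. Hence $V$ does not increase along the segment, and
$$\nabla V\cdot(F+w)+v\,\partial_sV\le0.$$
Maximising over $w$ gives (3) with $\kappa=\varepsilon/2$. The cases $v=0$ and $s=1$ follow by continuity. So (Safe) holds.

From now on suppose that $\overline{R_\varepsilon}$ meets $Z(F)\times\{1\}$ for every $\varepsilon$. Fix a small $\varepsilon$.

**Step 3: a path between recurrent points.** Take $p\in Z(F)$ with $(p,1)\in\overline{R_\varepsilon}$, and an $\varepsilon$-path from some $(\xi,0)$, $\xi\in A^-$, to a point of $R_\varepsilon$ within $\delta_0$ of $(p,1)$. Choose $p^+$ in a minimal subset of the $\omega$-limit set of $p$ under $\phi_1$. Choose $p^-$ in a minimal subset of the $\alpha$-limit set of $\xi$ under $\phi_0$. Then $p^+\in Z(F)$ and $p^-\in A^-$ are recurrent.

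By bridging, extend the path to $(p^+,1)$. Replace $u$ by $\delta'+(1-\delta')u$; for small $\delta'$ this is still an $\varepsilon$-path. Then bridge from $(p^-,0)$ to $(\xi,\delta')$. We obtain an $\varepsilon$-path from $(p^-,0)$ to $(p^+,1)$.

**Step 4: making the endpoint controllable.** For such a path define
$$g(u(t))=\dot x(t)-F(x(t),u(t)),\qquad w(u(t))=1/\dot u(t).$$
These functions are piecewise continuous, with $\sup|g|<\varepsilon$ and $\inf w>1/c$. As a function of the level, $x$ solves
$$\frac{dx}{ds}=w(s)\big(F(x,s)+g(s)\big),\qquad x(0)=p^-,\tag{5}$$
and $x(1)=p^+$. Keep $g$ fixed and vary $w$. The derivative of $x(1)$ in the direction $v$ is
$$\int_0^1v(s)\,M(s)\big(F(x(s),s)+g(s)\big)\,ds,$$
where $M(s)$ is the transition matrix of the linearised equation from $s$ to $1$. This derivative is onto if the vectors $M(s)(F+g)$, taken at continuity points, span $\mathbb R^n$.

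We can arrange this by first modifying the path. Choose a time $t_0$ near which it is $C^1$. Choose a smooth $\alpha:\mathbb R\to\mathbb R^n$, supported in $[0,1]$, whose derivative is small and takes values including $0$ and a basis. Add $h\,\alpha((t-t_0)/h)$ to $x(t)$. For small $h$ the result is an $\varepsilon$-path with the same endpoints. On the modified interval its velocities tend to $\dot x(t_0)+\alpha'$ as $h\to0$, and these vectors span $\mathbb R^n$. The matrices $M$ on that interval differ by factors $I+O(h)$. So the derivative is onto for the modified path and its associated $g$.

Choose smooth directions $v_1,\dots,v_n$ whose images form a basis, and put $w_q=w+\sum q_iv_i$. On a small closed ball $Q$ about $0$ we have $\inf_{q,s}w_q>1/c$, and the endpoint map $\mathcal E$ is an embedding. Its image contains a closed ball of some radius $2\varrho$ about $p^+$. Let $O^+$ be the open ball of radius $\varrho$ about $p^+$. Shrink $\varrho$ so that $O^+\subset D\setminus U^+$.

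Every continuous map $\mathcal E'$ within $\varrho$ of $\mathcal E$ covers $O^+$. Indeed, for $p'\in O^+$ apply Brouwer's theorem to $x\mapsto p'+x-\mathcal E'(\mathcal E^{-1}x)$ on the closed ball.

Replace $g$ by an $L^1$-close function in $C_c^\infty((0,1),\mathbb R^n)$, still with $\sup|g|<\varepsilon$, and put $G=F+g$. By Gronwall's inequality, there are neighbourhoods $\mathcal N$ of $G$ and $O^-\subset U^-$ of $p^-$ with the following property. For $H\in\mathcal N$ and any initial point in $O^-$, the endpoint map of $dx/ds=w_qH$ is within $\varrho/2$ of $\mathcal E$. It therefore meets every point of $O^+$ stably.

Suppose that $H\in\mathcal N$ satisfies
$$A^-(H)\cap O^-\ne\emptyset,\qquad Z(H)\cap O^+\ne\emptyset.\tag{6}$$
The inverses of the functions $s\mapsto\int_0^sw_q$ are ramps from $0$ to $1$ with a common Lipschitz constant less than $c$. By Corollary 4, $H$ tips at speed less than $c$. Sampling these ramps at many equally spaced times gives a staircase map close to their endpoint map. So $H$ is also staircase unstable.

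The system $G$ satisfies (6), because $G_0=F_0$ and $G_1=F_1$. This proves the first claim in (Tip).

**Step 5: an open set.** We use Pugh's closing lemma [P, PR], followed by the standard small perturbation that makes a closed orbit hyperbolic:

> Let $p$ be a recurrent point of a $C^1$ vector field on a closed manifold, and let $O$ be a neighbourhood of $p$. Then there are arbitrarily $C^1$-close fields with a hyperbolic equilibrium or hyperbolic periodic orbit meeting $O$.

Our compactly supported fields extend to the sphere. So there are arbitrarily small fields $P^\pm$ such that $F_0+P^-$ has such an orbit meeting $O^-$, and $F_1+P^+$ has one meeting $O^+$. These orbits persist for all $H$ near $G+(1-s)P^-+sP^+$.

A closed orbit that meets a trapping domain lies inside it. So the first orbit lies in $A^-(H)$. The second avoids $U^+$, and hence lies in $Z(H)$. Thus (6) holds on nonempty open subsets of $\mathcal N$ arbitrarily close to $G$. Since $\varepsilon$ was arbitrary, (Tip) holds. ∎

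**Proof of Theorem B.** Apply Proposition 7 with $c=\infty$. Condition (i) excludes (Tip), and letting $v\to\infty$ in (3) gives (iii).

Assume (iii). Choose the partition so that $|F_s-F_{s_j}|<\kappa$ on $D$ for $s\in[s_{j-1},s_j]$. By Sard's theorem, choose $0<v_1<\dots<v_m<1$ with $v_j$ a regular value of $V(\cdot,s_j)$. Put
$$K_j=\{x\in D:V(x,s_j)\le v_j\}.$$
These are domains in $\operatorname{int}D$. Since $\partial_sV\le0$, they are nested and $A^-\subset\operatorname{int}K_1$. Since $V=1$ on $Z(F)\times\{1\}$, we have $K_m\subset B^+$. On $\partial K_j$ we have $\nabla V(\cdot,s_j)\cdot F_s<0$ for $s\in[s_{j-1},s_j]$. This is (iv).

By (P4), condition (iv) is open in $F$. Under (iv), a solution from $A^-$ lies in $K_j$ as long as $\sigma(t)\le s_j$. It therefore stays in $K_m$ and tends to $A^+$ by (P2). So (iv) implies (ii), and (ii) clearly implies (i).

If the conditions fail, then (Tip) holds, which gives the closure statement. The set where (iv) holds and the interior of the staircase unstable set thus have open dense union. On this union the stated equivalences follow from Theorem A(1). ∎

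For a moving sink, the staircases in Lemma 1(b) show that $e(s)\in K_j$ for $s\in[s_{j-1},s_j]$. This point is interior, since $F_s\ne0$ on $\partial K_j$. So (iv) supplies all the requirements of forward inflowing stability in [KJ].

**Proof of Theorem C.** Let $0<c<c'<\beta(F)$. Some barrier satisfies $c'\partial_sV\le-\nabla V\cdot F$ everywhere. For $0\le v\le c$,
$$\nabla V\cdot F+v\,\partial_sV\le(1-c/c')\,\nabla V\cdot F\le-(1-c/c')\kappa|\nabla V|.$$
So (Safe) holds, and $c_*\ge c$ on a neighbourhood of $F$.

If $\beta(F)<c<\infty$, then (3) is impossible and (Tip) holds. So $F$ lies in the closure of the open set $\mathcal O_c=\operatorname{int}\{G:c_*(G)<c\}$. These two observations prove the first assertion.

If $\beta(F)<c_*(F)$, choose a rational $c$ between them. Then $F\in\overline{\mathcal O_c}\setminus\mathcal O_c$, which is nowhere dense. The exceptional set is therefore meagre. ∎

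## 7. Proof of Theorem D

**Step 1: one transversal step.** We find levels $a'\le m\le b'$, with $b'\ge b_0$, such that the curve $t\mapsto\phi_m^te(a')$ meets $W^s(\eta(b'))$ transversally at some time $t_0>0$.

*Case 1: $\partial_1\Delta(a,b)\ne0$.* Put $L=D_xF(e(a),a)$ and
$$\psi(t)=\nabla\Theta(e(a),b)\cdot e^{tL}e'(a).$$
Then $\psi(0)\ne0$ and $\psi(t)\to0$ as $t\to\infty$. So $\psi'(t_*)\ne0$ for some $t_*>0$. Let $\alpha=\psi(t_*)/\psi(0)$. For small $h>0$ put $m=a+\alpha h$, $a'=m-h$ and $b'=b$. Linearising at $e(m)$ gives
$$h^{-1}\Theta(\phi_m^te(a'),b)\longrightarrow\alpha\psi(0)-\psi(t)\qquad(h\to0),$$
in $C^1$ on bounded intervals. The limit has a simple zero at $t_*$. This zero persists for small $h$.

*Case 2: $\partial_2\Delta(a,b)\ne0$.* Put $x(t)=\phi_b^te(a)$ and $\Theta_t(x,s)=\Theta(\phi_s^{-t}x,s)$. Let $(p(t),\psi(t))$ be the full gradient of $\Theta_t$ at $(x(t),b)$. It solves the adjoint equations
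$$\dot p=-(D_xF)^{\mathsf T}p,\qquad\dot\psi=-p\cdot\partial_sF,$$
and $\psi(0)=\partial_2\Delta(a,b)\ne0$.

For large $t$, the vector $(p,\psi)$ is normal to the $C^1$ hypersurface $\bigcup_sW^s_{\rm loc}(\eta(s))\times\{s\}$. At $(\eta(b),b)$, the $x$-component of the normal is a nonzero multiple of $\ell_b$. Hence $p/|p|\to\pm\ell_b$, and $|\psi|\le C|p|$ for large $t$. Therefore $\frac d{dt}\log|p|\to-\mu_b<0$, and $\psi(t)\to0$.

Choose $t_*>0$ with $\psi'(t_*)\ne0$, and let $\alpha=-\psi(t_*)/\psi(0)$. Put $a'=a$, $m=b+\alpha h$ and $b'=m+h$. Let $S(t)=\Theta_t(\phi_m^te(a),b')$. We have $\Theta_t(\phi_m^te(a),m)=\Delta(a,m)$ and $\partial_t\Theta_t=-\nabla\Theta_t\cdot F$. So, uniformly on bounded intervals,
$$S(t)=h\big(\alpha\psi(0)+\psi(t)\big)+o(h),\qquad S'(t)=\nabla\Theta_t\cdot(F_m-F_{b'})=h\psi'(t)+o(h).$$
Thus $S$ has a simple zero near $t_*$ for small $h$. The corresponding point lies on $W^s(\eta(b'))$. The field $F_{b'}$ is tangent to this manifold, so $F_m$ is transversal to it.

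**Step 2: transversality in the rate.** Given a staircase from $e(0)$, let $\gamma(\rho)$ be its endpoint when all its durations are multiplied by $\rho$. Call a level $s$ *good* if, for some staircase with levels at most $s$, the curve $\gamma$ meets $W^s(\eta(s))$ transversally at some $\rho>0$. After rescaling the durations we may take this $\rho$ to be $1$.

We claim that $b'$ is good. By Lemma 1(b), some staircase with levels at most $a'$ ends in the basin of $e(a')$. Let $\gamma_0$ be its curve. By exponential attraction, $\phi_{a'}^{\rho T}\gamma_0(\rho)$ tends to the constant $e(a')$ in $C^1$ near $\rho=1$ as $T\to\infty$. Hence
$$\phi_m^{\rho t_0}\phi_{a'}^{\rho T}\gamma_0(\rho)\longrightarrow\phi_m^{\rho t_0}e(a')$$
in $C^1$ near $\rho=1$. The transversal intersection from Step 1 persists, which proves the claim.

**Step 3: transport to level 1.** Use a small gate of the branch $\eta$. Let $h$ be as in Lemma 5(c). By (S1) we may shrink $h$ so that, whenever $|s-s'|\le h$, no nonzero vector in the wider cone
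$$C_s'=\{v:\mathcal Q_s(v)\le4(\ell_s\cdot v)^2\}$$
is tangent to the local stable manifold of $\eta(s')$.

Let $s$ be good, with curve $\gamma$, and put $s'=\min(s+h,1)$. By (S1) and (S3), there are $T_0$ and a compact interval about $\rho=1$ on which $\gamma_1=\phi_s^{T_0}\circ\gamma$ is a splitting path in $N_s$, with nonzero tangent vectors in $C_s$.

Apply Lemma 5(b) with the time function $\rho T-T_0$, where $T$ is large. The staircase curve $\gamma_T(\rho)=\phi_s^{\rho T}\gamma(\rho)$ spans on a subinterval, and there
$$\gamma_T'(\rho)=D\phi_s^{\rho T-T_0}\,\gamma_1'(\rho)+T\,F_s(\gamma_T(\rho)).$$
By (S2), the first term lies in $C_s$ and is exponentially large in $T$. The second term is $O(T)$. So $\gamma_T'$ is a nonzero vector of $C_s'$ when $T$ is large.

By Lemma 5(c) and (a), this arc meets the local stable manifold of $\eta(s')$. By the choice of $h$, the intersection is transversal. So $s'$ is good. After finitely many repetitions, level $1$ is good.

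**Step 4: smoothing.** Let $u$ be the ramp of a staircase showing that level $1$ is good. Cut off $F$ outside a large ball. Take the ball to contain the $1$-neighbourhood of the ramp solutions for $\rho$ near $1$, of the forward orbit of the intersection point, and of $N_1$. If both unstable branches tend to attractors, include also the branches and trapping domains of those attractors.

By Proposition 3(a), the curve $\tilde\gamma(\rho)=\tilde E(u,e(0),\rho)$ meets $W^s(\eta(1))$ transversally at some $\rho_c$ near $1$. By Proposition 3(b),
$$x^{[1/\rho]}(t)-\phi_1^{\rho(t-T)}\tilde\gamma(\rho)\longrightarrow0\qquad(t\to\infty),\tag{7}$$
uniformly in $\rho$. Thus $x^{[r_c]}\to\eta(1)$ for $r_c=1/\rho_c$.

At time $T+1$, the R-tipping threshold in $(x,\rho)$-space is locally the preimage of a piece of $W^s(\eta(1))\times J$ under the $C^1$ diffeomorphism $W^+$. So the curve $\rho\mapsto(x^{[1/\rho]}(T+1),\rho)$ crosses it transversally.

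For $\rho\ne\rho_c$ near $\rho_c$, the orbit of $\tilde\gamma(\rho)$ leaves $\eta(1)$ along the branch determined by the sign of $\rho-\rho_c$. It does so at a time tending to infinity as $\rho\to\rho_c$. By (7), the same holds for $x^{[1/\rho]}$, so we have a crossing. If the branches tend to attractors, then so do these orbits and these solutions. All the solution segments used here lie where the cutoff equals $1$. ∎

## 8. Proof of Theorem E

For $1/2\le\lambda\le2$ let
$$L(\lambda)=\begin{pmatrix}-1/10&-\lambda\\1/\lambda&-1/10\end{pmatrix}.$$
Its flow contracts the norm $(x_1^2+\lambda^2x_2^2)^{1/2}$ at rate $1/10$. On the other hand, with $\nu=2e^{-\pi/20}>3/2$,
$$e^{\frac\pi2L(1/2)}(1,0)=\nu\,(0,1),\qquad e^{\frac\pi2L(2)}(0,1)=-\nu\,(1,0).\tag{8}$$

Put $\delta=5^{-k-2}$ and choose $m$ with $(3/2)^m\delta/2>2$. Choose smooth functions as follows.

- $e(s)$ satisfies $e(0)=(\delta/2,0)$, $|e|\le\delta/2$, and $e=0$ on $[1/2,1]$.
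- $\lambda(s)\in[1/2,2]$ takes the values $1/2,2,1/2,\dots$ at $m$ increasing levels in $(1/2,1)$.
- $\chi$ vanishes on $[0,1]$, is nonnegative on $[0,2]$, and has $\chi(2)=10$ and $\chi(3)=-10$.

Define
$$F(x,s)=L(\lambda(s))(x-e(s))+\chi(|x|)\,x .$$
Since $\|L\|\le2.1$, the disc $D=\{|x|\le3\}$ and the annulus $\{2\le|x|\le3\}$ are trapping for every $F_s$. The branch $e$ is a moving sink. Take $U^-$ and $U^+$ to be small trapping ellipses about $e(0)$ and $e(1)$.

*Short staircases stay in every basin.* Every $G$ near $F$ has a moving sink $e_G$ with $|e_G|\le\delta$. Its frozen orbits satisfy
$$|\phi_s^tx-e_G(s)|\le2e^{-t/20}|x-e_G(s)|$$
as long as they stay in the unit disc. If $|x|\le R$ with $\delta\le R\le1/25$, it follows that the whole forward orbit has norm at most $2(R+\delta)+\delta\le5R$ and tends to $e_G(s)$. A staircase with at most $k$ steps from the moving sink therefore ends in the disc of radius $5^k\delta=1/25$. This disc lies in the basin of every $e_G(s)$.

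*A long staircase tips.* For $F$, start at $e(0)$ and spend time $\pi/2$ at each of the $m$ chosen levels. While $|x|\le2$, the solution equals the linear solution multiplied by $\exp\int\chi\,dt\ge1$. By (8) and the choice of $m$, it cannot remain in $\{|x|<2\}$. So it enters the annulus, and after one more step it is in the interior.

The same staircase ends in the annulus for every $G$ near $F$. By Theorem A(2), each such $G$ tips to the attractor of the annulus. ∎
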